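\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\hb}{\bar h}

\title{Amplitude blow-up for 1+1 dimensional quasilinear wave equations\\ with the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that admissible weak solutions of Lorentz-invariant variational wave equations, in one spatial dimension, can become unbounded in finite time. The initial data are smooth, compactly supported, and arbitrarily small in the Lipschitz norm. The result holds for every strictly causal Lagrangian that differs from the membrane Lagrangian at third order. Up to any time before the blow-up the solution has finitely many shocks, and its Lorentz scalar stays arbitrarily small throughout, yet its gradient diverges in $L^p$ for every $p>2$. The mechanism is that a shock amplifies the wave it crosses by a Lorentz-invariant factor, so that exponentially weaker pulses keep amplifying an ever stronger wave. We construct the solution in dynamical double-null coordinates, where the equations are linear. By a separate argument we show that arbitrarily small smooth data can fail to have \emph{any} entropy solution that stays in a fixed neighborhood of the vacuum.
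\end{abstract}

\section{Introduction}

We study the Cauchy problem on Minkowski space $(\R^{1,1},\eta)$ for
\begin{equation}\label{eq:main}
\partial_\mu\bigl(e^{f(\sigma)}\eta^{\mu\nu}\partial_\nu\phi\bigr)=0,\qquad \sigma=-\phi_t^2+\phi_x^2 .
\end{equation}
Its Lagrangian is $F(\sigma)$, where $F'=e^f$. Such equations describe irrotational relativistic fluids, k-essence fields, and linearly polarized plane waves in nonlinear electrodynamics. The choice $F=\sqrt{1+\sigma}$ gives the membrane, or Born--Infeld, equation.

Equation \eqref{eq:main} satisfies the null condition, and every traveling wave $\zeta(t\pm x)$ solves it. Small, smooth, localized data give global solutions for equations of this kind \cite{Lin,LYY,Zha}. Abbrescia and Wong \cite{AW} proved that traveling waves of \eqref{eq:main} are globally stable under decaying $C^2$ perturbations, with no restriction on the size of the wave when $f'(0)\le0$; see \cite{CS} for systems. The principle behind these results is that waves moving in opposite directions interact only for a finite time.

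One would like to know what this principle yields for general data. Outside the Born--Infeld case, shocks form \cite{Boi,Bab,MNW}, so the question is whether the solution can always be continued as an admissible weak solution. For strictly hyperbolic conservation laws this is so if the total variation is small \cite{G,BB}. For two genuinely nonlinear equations small amplitude suffices \cite{GL}, and some special systems allow large data \cite{N,DiP}. None of these results covers data for \eqref{eq:main} that are merely small in amplitude, because genuine nonlinearity fails at the vacuum. We show that the answer is negative (see Theorems~\ref{thm:main} and \ref{thm:second} for precise statements).

\begin{thm}[Rough statement]
Suppose $f'(0)<0$ and $f''(0)\ne2f'(0)^2$. There are $C_c^\infty$ data, with $\partial\phi$ arbitrarily small in $L^\infty$, that generate an admissible weak solution of \eqref{eq:main} for which $\partial\phi$ becomes unbounded in finite time.
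\end{thm}

The first hypothesis says that signals travel more slowly than light. It is the sign for which \cite{AW} obtain stability of arbitrarily large waves. The second says that $F$ is not a membrane Lagrangian to third order. Both hold for $F=\sigma-\sigma^2$, the quartic Heisenberg--Euler model. Neither can be dropped altogether (Remark~\ref{rmk:sign}). The quantity that blows up is the state of the associated system of conservation laws, not its derivative, and this cannot happen to a classical solution with such data.

Whether entropy solutions of physical systems can blow up in finite time is a long-standing question \cite{BCZ,Br}. The examples of Jenssen \cite{J} and Baiti--Jenssen \cite{BJ} are $3\times3$ systems designed for the purpose. For the $p$-system, Bressan, Chen and Zhang \cite{BCZ} built approximate solutions whose variation blows up, and Krupa \cite{K} obtained loss of bounded variation for a specially constructed pressure law. Closest to our work are \cite{BGJ,BCGJ}, on $2\times2$ systems with a linearly degenerate field. There, discontinuous or rough data produce infinitely many shocks and rarefactions, which amplify the other unknown without bound. We use the same amplification. We know of no earlier example in which smooth, compactly supported, arbitrarily small data for two conservation laws lead to unbounded amplitude.

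Let $r$ and $s$ be the amplitudes of the left- and right-moving waves. A rarefaction in $s$ leaves $r$ unchanged, whereas a shock from $s$ to $0$ multiplies $r$ by about $1+\frac\kappa3(rs)^3$, with $\kappa>0$. Only the boost-invariant product $rs$ enters. So if we fix $rs=\rho$ small, a train of pulses makes $r$ grow geometrically, while the heights of the pulses decay geometrically. By the null structure, each pulse travels undistorted until it reaches the left-moving wave.

The difficulty is to do this in finite time with smooth data. The pulse lengths must be summable, yet decay more slowly than any geometric sequence. Each smooth pulse must steepen into a shock inside the wave that it amplifies. And that wave must not develop shocks of its own. We find a class of left-moving profiles that one collision maps into itself, up to a boost and an almost trivial dilation. The collision is solved in the dynamical double-null coordinates of \cite{AW}. In the gauge we use, these reduce to the classical hodograph method.

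\section{The acoustic geometry}

\begin{assm}\label{assm}
The function $f$ is smooth near $0$, with $f(0)=0$, $f'(0)<0$ and $f''(0)\neq2f'(0)^2$.
\end{assm}

The condition $f(0)=0$ is only a normalization. Let $U=t-x$ and $V=t+x$, so that $\sigma=-4\phi_U\phi_V$ and \eqref{eq:main} reads $\partial_U(e^f\phi_V)+\partial_V(e^f\phi_U)=0$. With $c_0=\sqrt{-2f'(0)}$ and $\varsigma=\operatorname{sgn}(f''(0)-2f'(0)^2)$, set
\[
\alpha=\tfrac12c_0(1+e^f)\phi_V,\qquad \beta=\tfrac12\varsigma c_0(1+e^f)\phi_U,\qquad z=\alpha\beta=-\tfrac1{16}\varsigma c_0^2(1+e^f)^2\sigma .
\]
We work where $|\sigma|$ is small; $\alpha$ or $\beta$ may separately be large. There $G=\varsigma\tanh(f/2)$ is a smooth function of $z$, and
\[
G(z)=z+\kappa z^2+O(z^3),\qquad \kappa=\frac{|f''(0)-2f'(0)^2|}{f'(0)^2}>0 .
\]
Adding and subtracting the relation $\partial_U\phi_V=\partial_V\phi_U$, we see that weak solutions of \eqref{eq:main} correspond to weak solutions of
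\begin{equation}\label{eq:sys}
\alpha_U+(\beta G)_V=0,\qquad \beta_V+(\alpha G)_U=0 .
\end{equation}
Equivalently, there are potentials $A$ and $B$ with
\begin{equation}\label{eq:pot}
\D A=\alpha\,\D V-\beta G\,\D U,\qquad \D B=\beta\,\D U-\alpha G\,\D V ,
\end{equation}
and then $c_0\phi=A+\varsigma B$. In the coordinates $(t,x)$ the conserved quantities are $w=(w_1,w_2)=(\alpha+\beta G,\ \beta+\alpha G)$. Boosts and dilations combine to the symmetry
\begin{equation}\label{eq:sym}
(\alpha,\beta)(U,V)\ \longmapsto\ (M\alpha,M^{-1}\beta)\Bigl(\frac U{M^2L},\frac VL\Bigr),\qquad M,L>0 .
\end{equation}

\begin{lem}\label{lem:RI}
There are smooth functions $\mu(z)=1+O(z^2)$ and $k(y)=1+2\kappa y+O(y^2)$ such that, in the variables $r=\mu\alpha$ and $s=\mu\beta$, a locally Lipschitz map solves \eqref{eq:sys} if and only if
\begin{equation}\label{eq:diag}
r_U+s^2k\,r_V=0,\qquad s_V+r^2k\,s_U=0,\qquad\text{where }k=k(y),\ y=rs .
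\end{equation}
\end{lem}

\begin{proof}
With $N=G+zG'$ the equations are $\alpha_U+\beta^2G'\alpha_V+N\beta_V=0$ and $\beta_V+\alpha^2G'\beta_U+N\alpha_U=0$. Let $\nu(z)=O(z)$ be the small root of $(N-\nu)(1-\nu N)+\nu z^2G'^2=0$. Put $m=G'/(1-\nu N)$ and $X=\partial_U+\beta^2m\,\partial_V$. The first equation minus $\nu$ times the second is
\[
(1-\nu N)(X\alpha-\nu m\alpha^2X\beta)=0 .
\]
This is $Xr=0$ if $\mu'=-\nu m(\mu+z\mu')$ and $\mu(0)=1$. Define $k$ by $k(z\mu^2)=m/\mu^2$. The second equation of \eqref{eq:diag} follows by symmetry.
\end{proof}

The curves $\D V=s^2k\,\D U$ and $\D U=r^2k\,\D V$ are the null curves of the acoustic metric. We call them $r$- and $s$-characteristics. Since $k>0$, they are causal for $\eta$. The pair $(r,s)$ transforms under \eqref{eq:sym} as $(\alpha,\beta)$ does.

We now take labels $u$ and $v$ of the $s$- and $r$-characteristics as coordinates. Define the following functions of $y=rs$:
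\[
J=1-y^2k^2,\qquad \gamma=\frac{k'}J=2\kappa+O(y),\qquad \omega=\int_0^y \tilde y^2k\gamma\,\D\tilde y=\tfrac23\kappa y^3+O(y^4).
\]

\begin{lem}\label{lem:hod}
Let $r=r(v)$ and $s=s(u)$ be continuous and piecewise $C^1$, and let $P,Q$ solve the linear system
\begin{equation}\label{eq:lin}
P_v=r^3\gamma\,s'(u)\,Q,\qquad Q_u=s^3\gamma\,r'(v)\,P .
\end{equation}
Then the forms
\begin{equation}\label{eq:forms}
\D U=e^\omega(P\,\D u+r^2kQ\,\D v),\qquad \D V=e^\omega(s^2kP\,\D u+Q\,\D v)
\end{equation}
are closed. Where $P,Q>0$, the pair $(r,s)$ solves \eqref{eq:diag} as a function of $(U,V)$, and
\begin{equation}\label{eq:jac}
\frac{\partial U}{\partial u}\Big|_V=e^\omega JP,\qquad \frac{\partial V}{\partial v}\Big|_U=e^\omega JQ .
\end{equation}
\end{lem}

\begin{proof}
We compute
\[
\partial_v(e^\omega P)-\partial_u(e^\omega r^2kQ)=e^\omega\bigl[r^3s'Q(\gamma-k'-k\omega')+sr'P(\omega'-y^2k\gamma)\bigr]=0,
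\]
and likewise for the other form. The remaining claims are read off from \eqref{eq:forms}.
\end{proof}

When $P,Q>0$, the curves $u=\text{const}$ are graphs over the $V$-axis, and by \eqref{eq:jac} they are ordered by their labels. This is how we shall see that our coordinate patches are embedded.

\section{Simple waves and shocks}

The simple traveling waves are the solutions $(r,s)=(r(V),0)$ and $(0,s(U))$. We need only right-moving shocks. The side of smaller $U$ is \emph{ahead} of such a shock, and the other side is \emph{behind} it.

\begin{lem}\label{lem:RH}
There are smooth functions $h(a,b)$ and $\lambda(a,b)$ near the origin such that the states $(r,s)=(1,a)$ and $(1+h,b)$ satisfy the Rankine--Hugoniot conditions along a curve of slope $\D U/\D V=\lambda$. Moreover $\lambda(a,a)=k(a)$, and
\[
\lambda=1+\kappa(a+b)+O(a^2+b^2),\qquad h=(a-b)^3\,\hat h(a,b),
\]
where $\hat h$ is smooth and $\hat h(0,0)=\kappa/3$.
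\end{lem}

\begin{proof}
The system is strictly hyperbolic near the state $(1,0)$. By Lax's theorem \cite{Lax}, the Hugoniot curve through $(1,a)$ is smooth and has second-order contact with $\{r=1\}$, and $\lambda=\frac12(k(a)+k(b))+O((a-b)^2)$. It remains to find $\hat h(0,0)$.

The first jump condition says that $\Theta=\alpha-\lambda\beta G$ takes the same value at both states. Along $\{r=1\}$ we have $\partial_s\alpha=k\,\partial_s(\beta G)$, by \eqref{eq:sys} and \eqref{eq:diag}, and $\beta G=s^2+O(s^3)$. Up to terms of order four in $(a,b)$, therefore,
\[
\Theta(1,a)-\Theta(1,b)=\int_b^a(k-\lambda)\,\partial_s(\beta G)\,\D s=\int_b^a2\kappa\Bigl(s-\frac{a+b}2\Bigr)2s\,\D s=\frac\kappa3(a-b)^3 .
\]
Since $\partial_r\Theta=1+O(|a|+|b|)$, the claim follows.
\end{proof}

For small $a>b$ the lemma gives
\begin{equation}\label{eq:Lax}
k(a)>\lambda>(1+h)^2k\bigl((1+h)b\bigr),\qquad h>0,\qquad \partial_ah>0>\partial_bh,\qquad \partial_b\lambda>0 .
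\end{equation}
Thus the jump with $(1,a)$ ahead satisfies the admissibility conditions of Lax and of Liu, and it \emph{increases} $r$. We call such jumps, and their images under \eqref{eq:sym}, \emph{admissible shocks}. In particular, if $r,s\ge0$ and $y=rs$ is small, then
\begin{equation}\label{eq:jump}
(r,s)\ \text{ahead},\qquad \bigl(r(1+h(y,0)),\,0\bigr)\ \text{behind},\qquad \D U/\D V=r^2\lambda(y,0)
\end{equation}
is admissible. We include the limiting case $r=0$, a contact discontinuity moving at the speed of light.

\section{Statement of the main theorems}

\begin{thm}\label{thm:main}
Let $f$ satisfy Assumption~\ref{assm}, and let $\epsilon,T>0$. There are $\phi_0,\phi_1\in C_c^\infty(\R)$ with $|\phi_0'|,|\phi_1|\le\epsilon$, and a weak solution $\phi$ of \eqref{eq:main} on $[0,T)\times\R$ with $(\phi,\phi_t)|_{t=0}=(\phi_0,\phi_1)$, such that:
\begin{enumerate}
\item[(i)] for each $T'<T$, the gradient $\partial\phi$ is bounded on $[0,T']\times\R$, and is locally Lipschitz there outside finitely many disjoint admissible shocks;
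\item[(ii)] $|\sigma|\le\epsilon$ everywhere;
\item[(iii)] $\|\partial\phi(t,\cdot)\|_{L^p(\R)}\to\infty$ as $t\uparrow T$, for every $p\in(2,\infty]$.
\end{enumerate}
\end{thm}

The data have finite but large total variation, as they must by \cite{BB}. In the given frame both characteristic speeds approach $-1$ where $\partial\phi$ is large. By (ii), however, the equation never degenerates in any Lorentz-invariant sense.

The second theorem assumes nothing about the structure of the solution. By an \emph{entropy solution with values in $\{|w|\le\delta\}$} we mean a measurable weak solution with values in this ball that satisfies the entropy inequality, initial data included, for every convex Lipschitz entropy on the ball \cite{Daf}.

\begin{thm}\label{thm:second}
Let $f$ satisfy Assumption~\ref{assm}. There is $\delta>0$ such that the following hold for every $\epsilon>0$.
\begin{enumerate}
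\item[(i)] Some $w_0\in C_c^\infty(\R;\R^2)$ with $|w_0|\le\epsilon$ admits no entropy solution on $[0,1]\times\R$ with values in $\{|w|\le\delta\}$.
\item[(ii)] Some continuous, compactly supported $w_0$ with $|w_0|\le\epsilon$ admits no such solution on any time interval $[0,T]$, $T>0$.
\end{enumerate}
\end{thm}

\section{The model shock and the profiles}

Fix a smooth function $\chi$, supported in $[-3,1]$, which is nondecreasing on $[-3,-2]$, equals $1$ on $[-2,-1]$, and has $\chi'<0$ on $(-1,1)$. For small $\rho>0$ put
\[
s(u)=\rho\chi(u),\qquad \hb=h(\rho,0)=\tfrac\kappa3\rho^3+O(\rho^4).
\]
We first build a small region in which the decreasing part of this pulse turns into a shock. We prescribe the shock and solve for the flow around it.

\begin{lem}\label{lem:model}
For small $\rho$ there is a solution on a curvilinear triangle of diameter at most $\rho^4$ with the following properties.
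\begin{enumerate}
\item[(i)] The base is an $r$-characteristic, parametrized by $u\in[-1,1]$, on which $r=1$, $s=s(u)$ and $\D U/\D u=e^\omega p(u)$. Here $p$ is smooth, $0\le p\le\rho^4$, and $p$ vanishes only at $u=0$.
\item[(ii)] The other sides are the $s$-characteristics $u=-1$ and $u=1$, which meet at a point $Z$. On the first, $(r,s)=(1,\rho)$. On the second, $s=0$ and $r$ is a nondecreasing $C^1$ function of $V$, going from $1$ to $1+\hb$.
\item[(iii)] We have $1\le r\le1+\hb$ and $0\le s\le\rho$. The solution is locally Lipschitz outside one admissible shock, which runs from the point $u=0$ of the base to $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
On the triangles $\mathcal T_\pm=\{0\le v\le\pm u\le1\}$ let $s=s(u)$. Let $r=1$ on $\mathcal T_-$, and
\[
r=R(v):=1+h\bigl(s(-v),s(v)\bigr)\quad\text{on }\mathcal T_+ .
\]
By \eqref{eq:Lax}, $R'\ge0$. Also $R'(v)/v^2$ has a positive limit at $v=0$.

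Let $Y(v)=\epsilon_0e^{-1/v}$ and $\lambda=\lambda(s(-v),s(v))$. We require both edges $u=\pm v$ to be mapped to the curve with $\frac{\D}{\D v}(U,V)=(\lambda,1)Y'(v)$. By \eqref{eq:forms}, this prescribes on these edges the values
\[
P^\flat(v)=\pm e^{-\omega}J^{-1}(\lambda-r^2k)Y',\qquad Q^\flat(v)=e^{-\omega}J^{-1}(1-s^2k\lambda)Y' .
\]
They are smooth and vanish to infinite order at $v=0$. By \eqref{eq:Lax} they are positive for $v>0$. On each triangle \eqref{eq:lin} becomes the Volterra system
\[
P(u,v)=P^\flat(|u|)-s'(u)\int_v^{|u|}r^3\gamma Q\,\D v',\qquad Q(u,v)=Q^\flat(v)+r'(v)\int_v^{|u|}s^3\gamma P\,\D u' ,
\]
where the last term is absent on $\mathcal T_-$. The kernels are smooth and nonnegative. So there is a unique solution, it is smooth on the closed triangle, and $P\ge P^\flat(|u|)$, $Q\ge Q^\flat(v)$.

By Gr\"onwall's inequality, $p(u):=P(u,0)$ is $O(|u|^n)$ for every $n$. Hence $p$ is smooth across $u=0$. By Lemma~\ref{lem:hod} the two triangles are mapped onto the two sides of the prescribed curve, and by Lemma~\ref{lem:RH} this curve is an admissible shock. Off the shock, $s'/P$ and $r'/Q$ are locally bounded, so the solution is locally Lipschitz there.

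On the side $u=1$ we have
\[
\frac{\D r}{\D V}=\frac{R'}{Q^\flat+R'\int_v^1s^3\gamma P\,\D u}.
\]
This is continuous up to $v=0$, because $Q^\flat/R'\to0$. Finally, $P$ and $Q$ are proportional to $\epsilon_0$, which we choose so small that the size bounds hold.
\end{proof}

Extend $p$ smoothly to $[-3,1]$ so that $p=4\kappa\rho$ on $[-3,-\frac32]$ and $0<p\le4\kappa\rho$ on $[-\frac32,-1]$. This function depends only on $\rho$.

Next we describe the left-moving waves. The constants $K,D,I$ below will be fixed in terms of $f$ and $\chi$.

\begin{dfn}
A \emph{profile} is a continuous, piecewise $C^1$, compactly supported function $\varrho:\R\to[0,1]$ that is nondecreasing on $(-\infty,0]$, equal to $1$ on $[-\rho^4,1]$, nonincreasing on $[0,\infty)$, and satisfies
\begin{equation}\label{eq:prof}
\int_{-\infty}^0\varrho^3\le\sqrt\rho,\qquad \int_0^\infty\varrho^3\le I,\qquad |\varrho'(V)|\le Ke^{-D/V}\quad(V>0).
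\end{equation}
\end{dfn}

\section{One collision}

In this section $C_0$ and $C_1$ denote constants that depend only on $f$ and $\chi$. The constant $C$, and those implied by $O(\cdot)$, may also depend on $K$ and $I$. We take $\rho$ small in terms of all of these. Constants written $c(\rho)$, $C(\rho)$ or $C_n(\rho)$ may depend on $\rho$. No constant depends on the profile.

\begin{prop}\label{prop:step}
There are $K,D,I$, with $Ke^{-D}\ge2$ and $I\ge2$, such that the following holds for all small $\rho$. Let $r_-$ be a profile, let $\vartheta\in[1-\hb/2,1]$, and put $M=1+\hb$ and $L=\vartheta M^{-2}$. Then there exist
\begin{itemize}
\item a smooth function $S$ supported in $[0,1]$, with $\|S\|_{C^n}\le C_n(\rho)$ for all $n$;
\item a number $V_+\in[\rho^4L,C\rho^3]$ and a function $r_+$ such that $V\mapsto M^{-1}r_+(V_++LV)$ is a profile;
\item a weak solution $(r,s)$ on $\R^2$, locally Lipschitz outside one admissible shock, which lies in $\{V\ge0\}$;
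\end{itemize}
and they have the following properties.
\begin{enumerate}
\item[(a)] The functions $\Gamma_-(V)=\int_{-\infty}^Vr_-^2$ and $\Gamma_+(V)=1+\int_{-\infty}^Vr_+^2$ satisfy $\frac12\le\Gamma_+-\Gamma_-\le2$. The solution equals $(r_-(V),0)$ for $U\le\Gamma_-(V)$, and $(r_+(V),0)$ for $U\ge\Gamma_+(V)$. It equals $(0,S(U))$ for $V\le\min\operatorname{supp}r_-$. The shock lies strictly between $\Gamma_-$ and $\Gamma_+$.
\item[(b)] We have $0\le r\le M$ and $0\le s\le\rho$ everywhere, and $r\ge1$ where $\frac14\le V\le\frac34$.
\item[(c)] Where $V\le-\rho^4$, we have $r\le r_-(V)$ and $|s_U|\le C(\rho)$. There also $|r_V|\le2\ell(V)$ and $r_+'(V)\le\ell(V)$, with $\ell(V)=\sup_{(-\infty,V]}r_-'$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:hod} with $s=s(u)$ and $r=r(v):=r_-(v)$, and with the data $P(u,0)=p(u)$ and $Q(-3,v)=1$. Thus we solve
\begin{equation}\label{eq:int}
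P(u,v)=p(u)+s'(u)\int_0^vr^3\gamma Q\,\D v',\qquad Q(u,v)=1+r'(v)\int_{-3}^us^3\gamma P\,\D u'
\end{equation}
on the \emph{front} $[-3,1]\times(-\infty,0]$ and on the \emph{back} $[-3,-1]\times[0,\infty)$. We normalize $(U,V)(-3,v)=(\Gamma_-(v),v)$.

\medskip\noindent\emph{Step 1: the front.}
Here $r'\ge0$ and $\int r'=1$. Substituting the second equation of \eqref{eq:int} into the first gives an affine map on bounded continuous functions $P$, whose linear part has norm $O(\rho^4)$.

This map preserves the set $\{0\le P\le5\kappa\rho\}$. Indeed, for such $P$,
\begin{equation}\label{eq:Qfront}
Q\ge1,\qquad \int_{-\infty}^0(Q-1)\,\D v=O(\rho^4),\qquad \int_{-\infty}^0r^3\gamma Q\,\D v=O(\sqrt\rho).
\end{equation}
So the image of $P$ is $p+O(\rho^{3/2})$. It is at least $p$ where $s'\le0$, and at least $2\kappa\rho$ where $s'>0$. Hence \eqref{eq:int} has a solution with these properties.

This solution has $P>0$ except at $(0,0)$. Since $r=1$ on $[-\rho^4,0]$, we have $P\ge p+\kappa\rho^4|s'|$ for $|u|\le1$ and $v\le-\rho^4$. Therefore
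\begin{equation}\label{eq:Plow}
P\ge c(\rho)>0\qquad\text{for }v\le-\rho^4 .
\end{equation}
Differentiating \eqref{eq:int} in $u$ shows, by induction on $n$, that $|\partial_u^nP|$ and $\int|\partial_u^n(Q-1)|\,\D v$ are at most $C_n(\rho)$.

For $v\le\min\operatorname{supp}r_-$, the coordinate $U$ depends only on $u$, and $U_u=P$. Define $S$ by $S(U(u))=s(u)$, and extend it by zero. It is supported in an interval $[0,O(\rho)]$, and by \eqref{eq:Plow} it obeys the asserted $C^n$ bounds.

\medskip\noindent\emph{Step 2: the back.}
Here $|r'|\le K$ and $s'\ge0$. Also $\tau(v):=\int_0^vr^3\le I$. Eliminating $P$ from \eqref{eq:int} gives a contraction for $Q$ in the supremum norm, and
\begin{equation}\label{eq:back}
Q=1+O(\rho^4),\qquad p+\kappa\tau s'\le P\le p+4\kappa\tau s' .
\end{equation}
The image of $[-1,1]\times\{0\}$ is a translate of the base in Lemma~\ref{lem:model}, and we attach the model triangle along it. Its side $u=-1$ carries the state $(1,\rho)$. So this side is the image of a segment $\{-1\}\times[0,v_Z]$ of the back, with $v_Z=O(\rho^4)$.

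\medskip\noindent\emph{Step 3: the shock.}
We continue the shock from $Z$ into the back as a curve $u=a(v)$, using \eqref{eq:jump}. Write $s_1(v)=s(a(v))$ and $y=r(v)s_1(v)$, with $k=k(y)$ and $\lambda=\lambda(y,0)$. By \eqref{eq:forms}, the condition $\D U=r^2\lambda\,\D V$ is the differential equation
\begin{equation}\label{eq:ode}
P\,a'=-\frac{r^2(k-\lambda)}{1-y^2k\lambda}\,Q=-\kappa r^3s_1\,(1+O(\rho)),\qquad a(v_Z)=-1 .
\end{equation}
On the back $P$ is bounded away from zero, and the right side vanishes at $a=-3$. So $a$ exists for all $v\ge v_Z$, is nonincreasing, and stays above $-3$. In particular $s_1$ is nonincreasing.

Since $P\ge4\kappa\rho$ wherever $s'\neq0$, we have $|s_1'|\le C_0\rho$. Since $P=p$ on $[-2,-1]$ and $\int_{-2}^{-1}p\ge2\kappa\rho$, we have $a(1)>-2$. Hence $s_1=\rho$ on $[v_Z,1]$. Along the shock, $W(v):=V(a(v),v)$ satisfies
\begin{equation}\label{eq:W}
W'=\frac{e^\omega JQ}{1-y^2k\lambda}=1-\tfrac\kappa3y^3+O(\rho^4).
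\end{equation}

Discard the part $u>a(v)$ of the back. Let $\mathcal C$ be the curve that follows $u=1$ up to $Z$, and then follows the shock. It is a graph over the whole $V$-axis. By \eqref{eq:jac}, the front, the triangle and the rest of the back fill the region between $\Gamma_-$ and $\mathcal C$ without overlap.

Define $r_+(V)$ to be the value of $r$ on $\mathcal C$ up to $Z$. Beyond $Z$, set
\begin{equation}\label{eq:rplus}
r_+(W(v))=r(v)\bigl(1+h(y(v),0)\bigr).
\end{equation}
Extend the solution by $(r_-(V),0)$ ahead of $\Gamma_-$, and by $(r_+(V),0)$ behind $\mathcal C$. The result is a weak solution on $\R^2$, locally Lipschitz outside one admissible shock.

By \eqref{eq:jac}, the $U$-distance from $\Gamma_-$ to $\mathcal C$ is $O(\rho)$. Along $\mathcal C$, the difference $\D U/\D V-r_+^2$ vanishes up to $Z$ and is $O(\rho r^3)$ afterwards. So the $U$-distance from $\mathcal C$ to $\Gamma_+$ is $1+O(\rho)$. This proves (a).

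Along an $r$-characteristic, $r$ never decreases, and $V$ increases by $O(\rho^3)$ in total. This gives (b), and shows that the shock lies in $\{V\ge0\}$. A point between $\Gamma_-$ and $\mathcal C$ with $V\le-\rho^4$ has label $v\le V$. So (c) follows from \eqref{eq:jac}, \eqref{eq:Qfront} and \eqref{eq:Plow}.

\medskip\noindent\emph{Step 4: decay of the shock.}
By \eqref{eq:pot}, $\D B=0$ where $s=0$. Hence the continuous function $B$ is constant on $\Gamma_-$, and also on the shock beyond $Z$. Therefore
\[
\int_{-3}^{a(v)}(\beta-\alpha Gs^2k)\,e^\omega P\,\D u
\]
is independent of $v\ge v_Z$. The integrand is $sP(1+O(\rho^2))$. At $v=v_Z$ the integral is at most $C_0\rho^2$. By \eqref{eq:back} it is always at least $\frac14\kappa\tau s_1^2$. Thus $s_1^2\le C_0\rho^2/\tau$.

For $v\ge1$ we have $\tau\ge1$, and $\tau\ge vr^3$ because $r$ is nonincreasing. Using also $\D\tau=r^3\,\D v$, we conclude that
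\begin{equation}\label{eq:decay}
y^3\le C_0\rho^3r^3\tau^{-3/2}\le\frac{C_0\rho^3}v\quad(v\ge1),\qquad \int_{v_Z}^\infty y^3r^3\,\D v\le C_0\rho^3 .
\end{equation}

\medskip\noindent\emph{Step 5: the new profile.}
Put $V_+=V(Z)+\rho^4L$, which lies in the stated range. The function $r_+$ is continuous, piecewise $C^1$ and compactly supported. It is nondecreasing up to $V(Z)$ and equals $M$ on $[V(Z),W(1)]$. It is nonincreasing afterwards, because \eqref{eq:rplus} is increasing in $r$ and in $s_1$.

By \eqref{eq:W}, $W'\ge1-\hb-O(\rho^4)$, while $L\le(1+\hb)^{-2}$. So the rescaled position $\widetilde V=(W(v)-V_+)/L$ satisfies
\begin{equation}\label{eq:stretch}
\widetilde V\ge v\,(1+\hb/2)\qquad(v\ge1).
\end{equation}
In particular $M^{-1}r_+(V_++L\,\cdot\,)$ equals $1$ on $[-\rho^4,1]$. It remains to verify \eqref{eq:prof}.

Rescaling divides the two integrals in \eqref{eq:prof} by $M^3L=\vartheta M\ge1+\hb/3$. By \eqref{eq:Qfront},
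\[
\int_{-\infty}^{V_+}r_+^3\le\sqrt\rho+O(\rho^4)\le\sqrt\rho\,(1+\hb/3),
\]
which is the first bound. Next we use \eqref{eq:W}, \eqref{eq:rplus}, \eqref{eq:decay} and $|s_1'|\le C_0\rho$. They give a constant $C_1\ge2$, \emph{independent of $K,D,I$}, such that
\[
\int_{V_+}^\infty r_+^3\le I+C_1\hb+O(\rho^4),\qquad
|r_+'(W(v))|\le\Bigl(1+\frac{C_1\hb}v+O(\rho^4)\Bigr)|r'(v)|+C_1\hb\quad(v\ge1).
\]
Now fix
\[
I=6C_1,\qquad D=3C_1,\qquad K=C_1e^D .
\]
The second bound in \eqref{eq:prof} follows at once. For the third, rescaling multiplies derivatives by $L/M\le(1+\hb)^{-3}$, and $C_1\le Ke^{-D/v}$ for $v\ge1$. Hence
\[
\frac LM|r_+'(W(v))|\le Ke^{-D/v}\,\frac{1+C_1\hb/v+2\hb}{(1+\hb)^3}\le Ke^{-D/v}\Bigl(1+\frac{D\hb}{3v}\Bigr)\le Ke^{-D/\widetilde V},
\]
where the last step uses \eqref{eq:stretch}. For $v_Z<v<1$ the derivative vanishes. This completes the proof.
\end{proof}

\section{Infinitely many collisions}

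We now prove Theorem~\ref{thm:main}. Fix a small $\rho$, and for $j\ge0$ put
\[
M_j=\sqrt\rho\,(1+\hb)^j,\qquad E_j=(1+j\hb/4)^{-2},\qquad L_j=E_j/M_j^2,\qquad U_j=\sum_{i<j}E_i .
\]
The ratios $\vartheta_j=E_{j+1}/E_j$ lie in $[1-\hb/2,1]$, and the $U_j$ have a finite limit.

Smooth profiles exist, since $Ke^{-D}\ge2$ and $I\ge2$. Choose one, call it $\varrho$, and let $r_0(V)=M_0\varrho(V/L_0)$ and $V_0=0$.

Suppose that $M_j^{-1}r_j(V_j+L_j\,\cdot\,)$ is a profile. Apply Proposition~\ref{prop:step} to it with $\vartheta=\vartheta_j$. Transform the result by \eqref{eq:sym} with parameters $(M_j,L_j)$, and translate by $(U_j,V_j)$. This produces $r_{j+1}$ and $V_{j+1}$ with the same property, a pulse $S_j$ supported in $[U_j,U_{j+1}]$, and a solution in the \emph{$j$th strip}
\[
\Gamma_j(V)\le U\le\Gamma_{j+1}(V),\qquad \Gamma_j(V)=U_j+\int_{-\infty}^Vr_j^2 .
\]
We have
\begin{equation}\label{eq:iter}
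\tfrac12E_j\le\Gamma_{j+1}-\Gamma_j\le2E_j,\qquad \rho^4L_{j+1}\le V_{j+1}-V_j\le C\rho^3L_j,\qquad |S_j^{(n)}|\le\frac{C_n(\rho)}{M_jE_j^n}.
\end{equation}
Let $w^{(n)}$ be the solution obtained by joining the first $n$ strips, with $(r_0(V),0)$ ahead of $\Gamma_0$ and $(r_n(V),0)$ behind $\Gamma_n$. By (b), it satisfies $0\le rs\le2\rho$.

\subsection{The data}
Since $M_j$ grows geometrically and $E_j$ decays polynomially, $S_\infty=\sum_jS_j$ belongs to $C_c^\infty(\R)$.

Let $V_-=\min\operatorname{supp}r_0$. By (c), every $r_j$ vanishes for $V\le V_-$. On the line $t=V_-/2$, each point has $U\le0$ or $V\le V_-$. So on this line $w^{(n)}$ is given by $(r,s)=(r_0(V),\sum_{j<n}S_j(U))$. We take it as the initial line, with data $(r_0(V),S_\infty(U))$. These data are smooth and compactly supported, and both components are at most $\sqrt\rho$.

\subsection{Existence up to the blow-up time}
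Let $t_j=\frac12(\Gamma_j(V_j)+V_j)$. By \eqref{eq:iter} and $0\le\Gamma_j'\le M_j^2$,
\begin{equation}\label{eq:tj}
\tfrac12E_j\le2(t_{j+1}-t_j)\le2E_j+C\rho^3(E_j+L_j).
\end{equation}
So $t_j$ increases to a finite limit $T_*$. Fix $i$ and consider the region $t\le t_i$.

A point of this region with $V\ge V_i$ has $U\le\Gamma_i(V_i)\le\Gamma_i(V)$. Ahead of $\Gamma_{i+1}$, the solution $w^{(n)}$ is the same for all $n>i$.

The remaining points have $V\le V_i$ and lie behind $\Gamma_{i+1}$. For $j>i$ we have $V_i\le V_j-\rho^4L_j$. So these points meet no shock, and (c) applies to them in every strip. By induction on $j$ it gives
\[
r\le M_{i+1},\qquad |r_V|\le2\sup|r_{i+1}'|,\qquad |s_U|\le\sup_j\frac{C(\rho)}{M_jE_j}<\infty .
\]
By \eqref{eq:diag}, the $w^{(n)}$ are uniformly bounded and uniformly Lipschitz there.

A subsequence of $w^{(n)}$ therefore converges on $\{t<T_*\}$ to a weak solution with the above data. It has property (i) of Theorem~\ref{thm:main}, and $|\sigma|=O(\rho)$.

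\subsection{Blow-up}
Let $j$ be so large that $L_j\le E_j$. Let $t\in[t_j,t_{j+1}]$ and $V\in[V_j+\frac13L_j,\,V_j+\frac23L_j]$, and put $U=2t-V$.

By \eqref{eq:tj}, $|U-\Gamma_j(V)|\le3E_j$. By \eqref{eq:iter}, the point $(U,V)$ then lies in the $i$th strip for some $i$ with $|i-j|\le7$. For such $i$ we have $V_i-V_j=O(\rho^3)L_j$ and $L_i/L_j=1+O(\rho^3)$, so $(V-V_i)/L_i\in[\frac14,\frac34]$. By (b), $r\ge M_{j-7}$ at this point. Hence
\[
\|r(t)\|_{L^\infty}\ge M_{j-7},\qquad \|r(t)\|_{L^p}^p\ge\tfrac13M_{j-7}^pL_j=\tfrac13(1+\hb)^{-7p}M_j^{p-2}E_j .
\]
These tend to infinity for $p>2$. Since $r$ is comparable to $\phi_V$, we obtain (iii).

To make $\phi$ itself compactly supported initially, we need $\int\phi_x\,\D x=0$. We arrange this by adding a smooth left-moving simple wave of amplitude at most $\sqrt\rho$, placed to the left of the support of the data. It never meets the rest of the solution. Finally we take $\rho$ small in terms of $\epsilon$, and translate and dilate the time interval to $[0,T)$. This proves Theorem~\ref{thm:main}.\qed

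\section{General entropy solutions}

We now prove Theorem~\ref{thm:second}. The idea is that a rapidly oscillating right-moving wave delays the leading edge of a left-moving one, but is destroyed too quickly to delay the rest of it.

\subsection{Four entropy inequalities}
Let $g=G/z$ and $q(z)=2\int_0^z\tilde zG'(\tilde z)\,\D\tilde z$. The convex entropies $|w_1|$ and $|w_2|$ give
\begin{equation}\label{eq:abs}
\partial_U|\alpha|+\partial_V(|\alpha|\beta^2g)\le0,\qquad \partial_V|\beta|+\partial_U(|\beta|\alpha^2g)\le0 .
\end{equation}
Define the divergences of the two null components of the energy-momentum tensor,
\[
\mathcal E_+=\partial_V\bigl((1-G^2)\beta^2\bigr)+\partial_Uq,\qquad \mathcal E_-=\partial_U\bigl((1-G^2)\alpha^2\bigr)+\partial_Vq .
\]
For smooth maps, $\mathcal E_+$ is $2\beta$ times the second equation of \eqref{eq:sys} minus $2\beta G$ times the first, and symmetrically for $\mathcal E_-$.

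The entropy belonging to $\mathcal E_++\theta\mathcal E_-$ is a positive multiple of $w_2^2+\theta w_1^2+O(|w|^4)$. For small $\delta$ it is convex when $\frac12\le\theta\le2$. Thus entropy solutions satisfy $\mathcal E_++\theta\mathcal E_-\le0$ for $\theta=\frac12$ and $\theta=2$.

It follows that $\mathfrak m=-(\mathcal E_++\mathcal E_-)$ is a nonnegative measure, and that $|\mathcal E_+|\le2\mathfrak m$. The mass of $\mathfrak m$, and the energy at later times, are bounded in terms of the initial energy. The energy flux is at most the energy density, so the support of a solution spreads with speed at most $1$.

\subsection{Proof of (i)}
Let $\psi$ be smooth, supported in $[0,1]$, and positive on $(0,1)$. For small $\epsilon'>0$ and large $N$, take the data
\[
\alpha=\epsilon'\psi(V),\qquad \beta=\bar\beta(U):=\frac{\D}{\D U}\Bigl(\frac{\epsilon'}N\psi(U)\sin NU\Bigr)\qquad\text{at }t=0 .
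\]
Their size is $O(\epsilon')$, uniformly in $N\ge1$. Suppose that an entropy solution with values in $\{|w|\le\delta\}$ exists for $0\le t\le1$. Normalize the Lipschitz potentials $A$ and $B$ to vanish initially for $x\ll0$. Below, $C$ is independent of $N$.

\medskip\noindent\emph{Two pointwise bounds.}
Subtracting the first equation of \eqref{eq:sys} from the first inequality of \eqref{eq:abs}, and integrating, gives $\alpha\ge0$.

Next, $B_V+\alpha^2gB_U=0$ almost everywhere. So the second inequality of \eqref{eq:abs} remains true with $|\beta|$ replaced by $H|\beta|$, where $H=(|B|-\sup|B|_{t=0}|)_+$. Hence $H\beta=0$. By \eqref{eq:pot}, $\D B=0$ almost everywhere on $\{H>0\}$, so $H=0$. Thus $|B|\le C/N$.

\medskip\noindent\emph{An interaction estimate.}
We test the energy balance against a potential, as in \cite{GP}. The key identity is
\[
(1-G^2)\beta^2B_V+qB_U=\beta\bigl(q-zG(1-G^2)\bigr)=\tfrac\kappa3\alpha^3\beta^4\,(1+O(z)).
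\]
Test $\mathcal E_+$ against $B$ times a cutoff in time. Since $\alpha\ge0$ and $|\mathcal E_+|\le2\mathfrak m$, we get
\begin{equation}\label{eq:mor}
\iint_{0<t<1}\alpha^3\beta^4\,\D U\,\D V\le C\sup|B|\le C/N .
\end{equation}

\medskip\noindent\emph{The leading edge.}
We compare with the simple wave $(0,\bar\beta(U))$ by the relative entropy method \cite{Daf}. Subtract $2\bar\beta$ times the second equation of \eqref{eq:sys} from $\mathcal E_++\mathcal E_-\le0$. This gives
\[
\partial_VX+\partial_UY\le-2\bar\beta'\alpha G\le C(N)\,Y,
\]
where
\[
X=(\beta-\bar\beta)^2+q-G^2\beta^2\ge(\beta-\bar\beta)^2+\tfrac12\alpha^2\beta^2,\qquad
Y=(1-G^2)\alpha^2+q-2\bar\beta\alpha G=\alpha^2(1+O(\delta^2)).
\]
Since $\alpha^2\bar\beta^2\le2\alpha^2\beta^2+2\alpha^2(\beta-\bar\beta)^2\le4X$, we have $X\ge\frac18\bar\beta^2Y$.

Let $\Xi(U)=\frac18\int_{-\infty}^U\bar\beta^2$. Test the inequality against $\varphi(V-\Xi(U))$, where $\varphi\ge0$ is nonincreasing and supported in $(-\infty,0]$. The term $\varphi'\cdot(X-\Xi'Y)$ is nonpositive. Initially $X=Y=0$ on $\{V<\Xi(U)\}$. By Gr\"onwall's inequality, $\alpha=0$ on this whole region, and hence $A=0$ there.

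\medskip\noindent\emph{The contradiction.}
For $0<V<\Xi(1)$ we have $A(1,V)=0$, whereas initially $A(-V,V)=\epsilon'\int_0^V\psi$. Also $|A_U|=|\beta G|\le2\alpha|\beta|^{4/3}$. By H\"older's inequality and \eqref{eq:mor},
\[
\epsilon'\int_0^{\Xi(1)}\!\!\int_0^V\psi\ \le\ \int_0^{\Xi(1)}\!\!\int_{-V}^1|A_U|\,\D U\,\D V\ \le\ CN^{-1/3}.
\]
As $N\to\infty$, $\Xi(1)$ tends to $\frac1{16}\epsilon'^2\int\psi^2>0$. So this inequality fails for large $N$.

\subsection{Proof of (ii)}
For each $i\ge1$, take the data from (i) with amplitude at most $\epsilon/i$. Dilate them by the factor $2^{-i}$ and center them at $x=100\cdot2^{-i}$. The sum of these pieces is continuous and compactly supported.

By finite propagation speed, a solution vanishes on both sides of the $i$th piece up to time $2^{-i}$. Cutting it off there would give a solution for that piece alone. For $2^{-i}\le T$ this contradicts (i).\qed

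\section{Conclusion}

The finite duration of the interaction between opposite waves, which gives global classical solutions near each traveling wave, does not control the amplitude once shocks are allowed. We end with two remarks on the scope of this result.

\begin{rmk}[Selection]
Rescale the solution of Proposition~\ref{prop:step} by \eqref{eq:sym}, with boost parameter $\sqrt\rho$. Its total variation on time slices is then $O(\sqrt\rho)$, because the labels $u$ and $v$ are monotone along a slice. Bressan and De~Lellis \cite{BDL} proved that a weak solution of small variation with Liu-admissible shocks is the vanishing viscosity solution of \cite{BB}. So each collision in our construction is the vanishing viscosity solution in a suitable inertial frame. We do not claim uniqueness among all locally bounded weak solutions, and Theorem~\ref{thm:second} does not rely on any uniqueness statement.
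\end{rmk}

\begin{rmk}[The hypotheses]\label{rmk:sign}
For the membrane equation both characteristic fields are linearly degenerate, so $h\equiv0$ and there is no amplification. We have not treated the other Lagrangians with $f''(0)=2f'(0)^2$.

If instead $f'(0)>0$, take $c_0=\sqrt{2f'(0)}$, so that $G=-z+O(z^2)$. Along a level curve of $r$ one then finds
\[
\frac{\D w_1}{\D w_2}=\frac{\D(\beta G)}{\D\beta}=-2y+O(y^2),
\]
a smooth function of $y=rs$, and symmetrically for $s$. Hence the small boxes $\{|r|,|s|\le\epsilon\}$ are convex in the variables $w$. By \cite{CCS} they are invariant for the viscous approximations, and so every vanishing viscosity limit with small data stays small for all time. It is the causal sign that makes shocks amplify.
\end{rmk}

\end{document}
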